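\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\Jac{\operatorname{Jac}}
\newcommand\adj{\operatorname{adj}}
\newcommand\n{\mathbf n}
\newcommand\m{\mathbf m}
\newcommand\f{\mathbf f}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\M{\mathcal M}
\newcommand\D{\mathcal D}
\newcommand\vt{\vartheta}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Real separation of variables and explicit theta-function solution of the Rubanovsky systems, including the motion in space\footnote{AMS Subject Classification 37J35, 70E40, 70H06, 14H40, 14H42, 14H70}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend K\"otter's integration of the Steklov--Lyapunov systems to their gyroscopic generalizations, the Rubanovsky systems, for which only complex separating variables were available. A pencil of lines gives canonical separating variables that reduce to K\"otter's when the gyroscopic terms vanish. They can be chosen real if and only if the spectral sextic has at least four real roots. For every nonsingular spectral curve we give the theta-function solution with all its constants, and we show that the complex invariant manifold is a genus 2 Jacobian with four translates of the theta-divisor removed. We also obtain the rotation matrix of the body and its trajectory in space.
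\end{abstract}

\section{Introduction}
The impulsive momentum $K$ and the impulsive force $p$ of a body in an ideal fluid obey the Kirchhoff equations
\begin{equation}\label{kir}
\dot K=K\times\omega+p\times\mathbf v,\quad \dot p=p\times\omega,\qquad
\omega=\frac{\partial H}{\partial K},\quad \mathbf v=\frac{\partial H}{\partial p},
\end{equation}
where $\omega$ and $\mathbf v$ are the angular and linear velocities in the body frame. These equations are Hamiltonian for the bracket $\{K_i,K_j\}=-\varepsilon_{ijk}K_k$, $\{K_i,p_j\}=-\varepsilon_{ijk}p_k$, $\{p_i,p_j\}=0$.

In the integrable cases of Steklov and Lyapunov, $H$ is a quadratic form depending on three parameters $b_1,b_2,b_3$, which we take to be distinct. Rubanovsky \cite{Rub} found that one may add linear terms containing an arbitrary constant vector $g$. To write down the whole family, put
$$
B={\rm diag}(b_1,b_2,b_3),\qquad \sigma={\rm tr}\,B,\qquad \Phi(s)=\det(s-B),
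$$
pass to K\"otter's variable $z$ by $2z=K-(\sigma-B)p$, and set
$$
Y(s)=z+sp+(s-B)^{-1}g,\qquad X(s)=(s-B)Y(s)=s^2p+s(z-Bp)+g-Bz .
$$
The Lax pair of \cite{Fed} has the spectral invariant
\begin{equation}\label{F}
F(s)=\la X(s),Y(s)\ra=h_3s^3+h_2s^2+h_1s+h_0+\sum_{i=1}^3\frac{g_i^2}{s-b_i},
\end{equation}
where $\la\,,\ra$ is the standard bilinear product and
\begin{gather*}
h_0=2\la g,z\ra-\la z,Bz\ra,\qquad h_1=\la z,z\ra+2\la g-Bz,p\ra,\\
h_2=2\la z,p\ra-\la p,Bp\ra,\qquad h_3=\la p,p\ra .
\end{gather*}
Here $h_2,h_3$ are Casimir functions. By a Rubanovsky system we mean \eqref{kir} with
\begin{equation}\label{H}
H=a_0h_0+a_1h_1+a_2h_2+a_3h_3,\qquad a_k={\rm const}.
\end{equation}
The Steklov--Lyapunov systems correspond to $g=0$. We keep the Casimir terms because they affect the motion in space.

Regard $H$ as a function of $z,p$. Then $\omega=\frac12H_z$ and $\mathbf v=H_p-(\sigma-B)\omega$, and \eqref{kir} becomes\footnote{For $H=h_1$ this gives $\dot z=p\times(g-Bz)$. The opposite sign in the arXiv version of \cite{FB} is a misprint.}
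$\dot z=(z-Bp)\times\omega+\frac12\,p\times H_p$, $\dot p=p\times\omega$.
Let $\partial_0,\partial_1$ be the derivatives along the flows of $h_0,h_1$, and put $\partial(\zeta)=\partial_0+\zeta\partial_1$. For $H=F(\zeta)$ we get
\begin{equation}\label{flow}
\omega=X(\zeta),\qquad \mathbf v(\zeta)=(2\zeta-\sigma+B)X(\zeta),\qquad
\partial(\zeta)Y(s)=\frac{X(s)\times X(\zeta)}{s-\zeta}.
\end{equation}
Thus $\partial(\zeta)F(s)=0$, and the two flows commute.

For $g=0$ the problem was solved by K\"otter \cite{Kot} in real separating variables. Their commutativity was proved in \cite{BF,Ts04}, and a solution by Baker--Akhiezer functions is given in \cite{BE}. Fedorov and Basak \cite{FB} interpreted K\"otter's variables as spheroconical coordinates of the focus of a pencil of lines, derived his theta-function solution, and factorized its denominator into four theta-functions. This agrees with the pole divisor found in \cite{AvM} for an isomorphic flow on $so(4)$. They left open the separation of variables and the explicit integration for $g\ne0$. They also reported that they could not recover the formulas for the motion in space that K\"otter had briefly announced for $g=0$.

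Later Tsiganov \cite{Ts12} found separating variables that exist for all $g$; for a related separation on $so(4)$ see \cite{BV}. These variables are complex on real motions, and for $g=0$ they differ from K\"otter's. The thesis \cite{Bas} studies the Rubanovsky systems together with the Zhukovski--Volterra and Steklov--Lyapunov systems, and integrates the last two explicitly. To our knowledge, no real separation, no theta-function formulas and no description of the motion in space have been given for $g\neq0$.

The aim of this paper is to supply all three. We fix values of $h_0,\dots,h_3$ and denote by $\M\subset\mathbb C^6$ their complex level set. The vector $g$ is arbitrary, and our only standing assumption is that
\begin{equation}\label{R}
R(s)=-\Phi(s)F(s)\quad\mbox{\it has degree 6 and no multiple roots.}
\end{equation}
Then $\Gamma=\{\mu^2=R(s)\}$ is a curve of genus 2. Section 2 recalls the complex separation and relates its four versions to each other. Section 3 constructs the analog of K\"otter's variables and decides when they are real. Sections 4 and 5 give two forms of the solution and identify $\M$. Section 6 integrates the motion on the group $E(3)$.

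\section{The complex separating variables}
Below, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The equation
\begin{equation}\label{n}
\n\times B\n=\n,\qquad\mbox{that is,}\qquad n_jn_k(b_k-b_j)=n_i,
\end{equation}
has four nonzero solutions, all with $n_i^2=-1/\Phi'(b_i)$. Fix one of them, $\n=\n_0=(n_1,n_2,n_3)$. The other three, $\n_i$, are obtained by changing the signs of $n_j$ and $n_k$. Let $\m_\alpha$ be the vector whose components are the reciprocals of those of $4\n_\alpha$. Then
\begin{equation}\label{dual}
\sum_{\alpha=0}^3\n_\alpha=0,\qquad x=\sum_{\alpha=0}^3\la\n_\alpha,x\ra\,\m_\alpha\quad (x\in\mathbb C^3).
\end{equation}
Partial fractions give $\la\n,(s-B)^{-1}\n\ra=-1/\Phi(s)$. Hence $\la\n,B^l\n\ra=0,0,-1,-\sigma$ for $l=0,1,2,3$, and $\la\n_0,\n_i\ra=\la\n_j,\n_k\ra=2n_i^2\ne0$. The vectors $\n,B\n,B^2\n$ form a basis, and the first two span $\n^\perp$. By \eqref{n},
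\begin{equation}\label{cross}
\n\times x=\la\n,x\ra B\n-\la B\n,x\ra\n,\qquad\mbox{in particular}\quad \n\times B^2\n=(\sigma-B)\n .
\end{equation}

In the manner of Jacobi and Mumford \cite{Mum}, introduce the polynomials
$$
U(s)=\la\n,X(s)\ra,\quad V(s)=-\Phi(s)\la\n,Y(s)\ra,\quad W(s)=(s-\sigma)U(s)+2\la B\n,X(s)\ra .
$$
Comparing entries, one verifies the matrix identity
$$
(s-B)^{-1}+\Phi(s)(s-B)^{-1}\n\n^T(s-B)^{-1}=(s-\sigma)\n\n^T+B\n\n^T+\n\n^TB .
$$
Evaluating both quadratic forms on $X(s)$, we obtain
\begin{equation}\label{UVW}
R=V^2-\Phi UW .
\end{equation}
If $U(s)=0$, then $X(s)\in\n^\perp$, and for some numbers $a,a'$
\begin{equation}\label{root}
X(s)=a\n+a'B\n,\qquad V(s)=a+a's,\qquad (s-B)\n\times X(s)=V(s)\,\n .
\end{equation}

Write $U=\rho(s-s_1)(s-s_2)$, where $\rho=\la\n,p\ra$. Let $\M^\circ\subset\M$ be the set where $\rho\neq0$, $s_1\ne s_2$ and all $U(b_i)\ne0$. Since $V(b_i)=g_i/n_i$, relation \eqref{UVW} shows that $\Gamma$ contains the points
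$$
Q_l=(s_l,V(s_l)),\quad l=1,2,\qquad\qquad P_i=(b_i,g_i/n_i),\quad i=1,2,3.
$$
Let $\iota$ be the involution $\mu\mapsto-\mu$. Fix $\kappa$ with $\kappa^2=-h_3$, and let $\infty_\pm$ be the points where $\mu/s^3=\pm\kappa$. The function
$$
\varphi=-\mu/\Phi(s)-\la\n,(s-B)^{-1}g\ra
$$
has simple poles at $\iota P_1,\iota P_2,\iota P_3$ and no other poles, also when some $g_i$ vanish. We have $\varphi(\infty_\pm)=\mp\kappa$, and the definition of $V$ gives
\begin{equation}\label{interp}
\la\n,z+sp\ra=\frac{(s-s_2)\varphi(Q_1)-(s-s_1)\varphi(Q_2)}{s_1-s_2}.
\end{equation}

Up to normalization, $\n$ and $s_1,s_2$ are the isotropic vector and the separating variables of Tsiganov \cite{Ts12}. Items 1 and 2 below are essentially his result. We include a proof to fix the constants.

\begin{proposition}\label{cx}
\begin{enumerate}
\item[1)] The map $(z,p)\mapsto Q_1+Q_2$ is an isomorphism of $\M^\circ$ onto the set of divisors with $s_1\ne s_2$, $s_l\notin\{b_1,b_2,b_3,\infty\}$ and $\varphi(Q_1)\ne\varphi(Q_2)$.
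\item[2)] One has $\{s_1,s_2\}=0$ and
\begin{equation}\label{ds}
\partial(\zeta)s_1=V(s_1)\frac{\zeta-s_2}{s_1-s_2},\qquad \partial(\zeta)s_2=V(s_2)\frac{\zeta-s_1}{s_2-s_1}.
\end{equation}
\item[3)] No local orbit of the flows $\partial_0,\partial_1$ is contained in $\M\setminus\M^\circ$.
\end{enumerate}
\end{proposition}

\noindent{\it Proof.} 1) Such a divisor determines $\la\n,z\ra$ and $\rho\ne0$ by \eqref{interp}. It therefore determines $V$ and $U$, and the coefficients of $U$ give $\la B\n,z\ra$ and $\la B\n,p\ra$. The polynomial $V^2-R$ vanishes at the $b_i$ and $s_l$, so it equals $\Phi UW^*$ for a polynomial $W^*$. For any point of $\mathbb C^6$ with the four coordinates just found, $V^2-\Phi UW$ has degree at most 6. Hence $\deg(W-W^*)\le1$. The two remaining coordinates enter $W$ only through the term $-2\la B^2\n,z+sp\ra$, so exactly one choice of them gives $W=W^*$.

2) By \eqref{flow} and \eqref{root}, at a root $s$ of $U$,
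\begin{equation}\label{dU}
(\partial(\zeta)U)(s)=V(s)U(\zeta)/(s-\zeta).
\end{equation}
This gives \eqref{ds}. Next, $U=\rho s^2+\rho's+\rho''$ with
$$
2\rho'=\la\n,K-(\sigma+B)p\ra,\qquad 2\rho''=2\la\n,g\ra-\la B\n,K-(\sigma-B)p\ra .
$$
From \eqref{n} and \eqref{cross} we find $\{\rho,\rho'\}=0$, $\{\rho,\rho''\}=\rho/2$ and $\{\rho',\rho''\}=\rho'/2$. So $\rho'/\rho$ commutes with $\rho''/\rho$.

3) Since $R$ is not a square, $U\not\equiv0$ at every point of $\M$. If $\rho=0$, then $p=a\n+a'B\n$ with $a'^2=-h_3\ne0$, and $\partial(\zeta)\rho=\la\n\times p,X(\zeta)\ra=a'U(\zeta)\not\equiv0$. If a root $s$ of $U$ is double or equals some $b_i$, then $V(s)\ne0$ by \eqref{UVW} and \eqref{R}, so \eqref{dU} is nonzero. Thus none of $\rho$, $U(b_i)$ and the discriminant of $U$ vanishes identically on a local orbit, and neither does their product. $\square$
\medskip

In particular, $\M^\circ$ is dense and $\M$ is irreducible. Choose a root $e_*\notin\{b_1,b_2,b_3\}$ of $R$ and consider the Abel map
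$$
A(Q)=(A_0(Q),A_1(Q))=\int_{(e_*,0)}^Q\Bigl(\frac{ds}\mu,\frac{s\,ds}\mu\Bigr),\qquad \Jac(\Gamma)=\mathbb C^2/\Lambda .
$$
Congruence of vectors will always be modulo the period lattice $\Lambda$. Note that $A(\iota Q)\equiv-A(Q)$. Fix values $\beta_i=A(P_i)$ and $q=A(\infty_+)$ in $\mathbb C^2$, and put
\begin{equation}\label{delta}
\delta_0=\tfrac12(\beta_1+\beta_2+\beta_3),\qquad \delta_i=\tfrac12(\beta_i-\beta_j-\beta_k).
\end{equation}
Denote by $U_\alpha,V_\alpha,\rho_\alpha,E_\alpha$ the objects $U,V,\rho,Q_1+Q_2$ built from $\n_\alpha$ instead of $\n$.

\begin{proposition}\label{lin}
The surface $\M$ is smooth. There is a birational, locally biholomorphic map $u=(u_0,u_1):\M\to\Jac(\Gamma)$ such that $\partial_l=\partial/\partial u_l$ and, at generic points,
\begin{equation}\label{four}
A(E_\alpha)\equiv u-\delta_\alpha,\qquad\alpha=0,1,2,3 .
\end{equation}
For the Hamiltonian \eqref{H} one has $u(t)=u(0)+(a_0,a_1)\,t$.
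\end{proposition}

\noindent{\it Proof.} Define $u=A(E_0)+\delta_0$ on $\M^\circ$. Then \eqref{ds} gives $\partial(\zeta)u=(1,\zeta)$. Let $G^t$, $t\in\mathbb C^2$, be the joint local flow. By item 3, the rule $u=u\circ G^t-t$, with $t$ small and generic, extends $u$ holomorphically to $\M$. It follows that $\partial_0,\partial_1$ are independent everywhere on $\M$. Since $p\ne0$, the differentials $dh_0,\dots,dh_3$ are then independent too. So $\M$ is smooth and $u$ is locally biholomorphic.

It remains to prove \eqref{four} for $\alpha\ne0$, say for $\alpha=1$. Consider the cubic
$$
T(s)=\bigl(n_2(s-b_2)X_3(s)-n_3(s-b_3)X_2(s)\bigr)/n_1 .
$$
From $R=-\sum X_i^2(s-b_j)(s-b_k)$ and $\sum n_i^2(s-b_i)=0$ we get
$$
T^2-R=(s-b_2)(s-b_3)\,U_0U_1/n_1^2 .
$$
The first component of the last formula in \eqref{root} shows that $T=V_0$ at the roots of $U_0$, and $T=-V_1$ at the roots of $U_1$. By \eqref{n}, $T(b_2)=g_2/n_2$ and $T(b_3)=g_3/n_3$. Hence $\mu-T$ has the divisor $E_0+\iota E_1+P_2+P_3-3\infty_+-3\infty_-$. Abel's theorem gives $A(E_1)\equiv A(E_0)+\beta_2+\beta_3\equiv u-\delta_1$. $\square$

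\section{A pencil of lines and the real separating variables}
According to \cite{FB}, K\"otter's variables are the spheroconical coordinates of the focus $z\times p$ of the pencil of lines with Pl\"ucker coordinates $z+sp$. For $g\ne0$ we deform both the pencil and the confocal family, in a way that depends on the constants of motion.

Choose three distinct roots $e_1,e_2,e_3$ of $R$. Each $e_j$ is either a simple zero of $F$ different from the $b_i$, or equals some $b_i$ with $g_i=0$. In the first case put
$$
\mathbf y_j=Y(e_j)\big/\sqrt{-F'(e_j)} .
$$
In the second case let $\mathbf y_j$ be the $i$-th coordinate vector. In both cases
\begin{equation}\label{ell}
\ell_j(s)=\frac{\la\mathbf y_j,X(s)\ra}{s-e_j}=\xi_j+s\eta_j
\end{equation}
is a polynomial of degree at most one. The lines with Pl\"ucker coordinates $\xi+s\eta$ form a pencil with the focus $x=\xi\times\eta$. We define $\lambda_1,\lambda_2$ as the roots of
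\begin{equation}\label{lam}
\frac{x_1^2}{\lambda-e_1}+\frac{x_2^2}{\lambda-e_2}+\frac{x_3^2}{\lambda-e_3}=0 .
\end{equation}
They do not depend on the signs of the $\mathbf y_j$. For $g=0$ and $e_j=b_j$ we have $\xi=z$, $\eta=p$, and $\lambda_1,\lambda_2$ are K\"otter's variables.

\begin{theorem}\label{sep}
The variables $\lambda_1,\lambda_2$ are defined on a dense open subset of $\M$. There are points $S_l=(\lambda_l,\mu_l)\in\Gamma$ such that
\begin{equation}\label{double}
A(S_1)+A(S_2)\equiv2u+\sum_{j=1}^3A(e_j,0).
\end{equation}
Consequently the system \eqref{kir}, \eqref{H} reduces to the quadratures
\begin{equation}\label{quad}
\frac{d\lambda_1}{\mu_1}+\frac{d\lambda_2}{\mu_2}=2a_0\,dt,\qquad
\frac{\lambda_1d\lambda_1}{\mu_1}+\frac{\lambda_2d\lambda_2}{\mu_2}=2a_1\,dt .
\end{equation}
Regard the $e_j$ as local functions of the integrals. Then $\lambda_l$ and $\pi_l=-\mu_l/\Phi(\lambda_l)$ are Darboux coordinates on the symplectic leaves, and they satisfy the separation relations $\Phi(\lambda_l)\pi_l^2+F(\lambda_l)=0$.
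\end{theorem}

\noindent{\it Proof.} Take a point of $\M^\circ$ and any $x\ne0$ orthogonal to $\xi$ and $\eta$. Put
$$
\Psi(s)=\prod_{j}(s-e_j),\qquad y(s)=\Psi(s)\sum_j\frac{x_j\mathbf y_j}{s-e_j},\qquad N(s)=\Psi(s)\sum_j\frac{x_j^2}{s-e_j}.
$$
Both $y$ and $N$ are polynomials of degree at most 2, and $N\not\equiv0$. Write $\la\cdot,\cdot\ra_s=\la\cdot,(s-B)\,\cdot\ra$. We claim that
\begin{equation}\label{yy}
\la y,X\ra=0,\qquad \la y,y\ra_s=\Psi N .
\end{equation}
The first relation says that $\sum x_j\ell_j=0$. For the second, note that $\la y,y\ra_s/\Psi^2$ vanishes at infinity. So it suffices to show that its principal part at $e_j$ is $x_j^2/(s-e_j)$. This is immediate if $e_j=b_i$. Otherwise write
$$
\frac y\Psi=\frac{x_jY(s)}{d_j(s-e_j)}+\tilde y(s),\qquad d_j=\sqrt{-F'(e_j)},
$$
with $\tilde y$ regular at $e_j$. The first relation gives $\la\tilde y,X\ra=-x_jF/(d_j(s-e_j))$. Therefore
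$$
\frac{\la y,y\ra_s}{\Psi^2}=-\frac{x_j^2F(s)}{d_j^2(s-e_j)^2}+O(1)=\frac{x_j^2}{s-e_j}+O(1),
$$
and \eqref{yy} is proved.

Now consider on $\Gamma$ the function
\begin{equation}\label{fdef}
f=\mu\la\n,y\ra_s+\Phi\det(\n,y,Y)=(\mu-V)\la\n,y\ra_s-\Phi U\la\n,y\ra .
\end{equation}
The two forms agree by \eqref{cross}. The first shows that the poles of $f$ are bounded by $6\infty_++6\infty_-$. The Gram determinant of $\n,y,Y$ for the form $\la\,,\ra_s$ gives
$\Phi\det(\n,y,Y)^2=-F\la\n,y\ra_s^2-U^2\la y,y\ra_s$. Hence
\begin{equation}\label{norm}
f\cdot(f\circ\iota)=-\Phi\,U^2\,\Psi N .
\end{equation}

At a Weierstrass point, the order of $f$ equals the multiplicity of the corresponding root in \eqref{norm}. The second form of \eqref{fdef} shows that $f$ vanishes at each $P_i$. Suppose that $Q_l$ is not a Weierstrass point, so that $V(s_l)\ne0$. Then $f$ vanishes at $Q_l$ at least twice. Indeed, if $\la\n,y\ra_s\ne0$ at $s_l$, then $f(\iota Q_l)\ne0$ and we apply \eqref{norm}. If $\la\n,y\ra_s=0$ at $s_l$, then $y(s_l)$ is orthogonal to $(s_l-B)\n$ and to $X(s_l)$. By \eqref{root} it is a multiple of $\n$, so $\la\n,y(s_l)\ra=0$, and both terms of the second form vanish twice. We conclude that
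$$
(f)=2E_0+\sum_iP_i+\sum_j(e_j,0)+\iota S_1+\iota S_2-6\infty_+-6\infty_- ,
$$
where $S_1,S_2$ lie over the roots of $N$, with $\infty$ counted as a root if $\deg N<2$. Since $2A(E_0)+\sum\beta_i\equiv2u$, Abel's theorem gives \eqref{double}.

If $\xi\times\eta=0$, then $x$ can vary in a plane, and we obtain different divisors $S_1+S_2$ with the same Abel image. This forces the right hand side of \eqref{double} to be zero, which happens at no more than 16 points of $\M^\circ$. So the focus is defined elsewhere on $\M^\circ$. By \eqref{double}, $\lambda_1,\lambda_2$ are generically finite and distinct, and they satisfy \eqref{quad}.

It remains to compute the symplectic form. On a leaf, $h_0,h_1,u_0,u_1$ are local coordinates with $\{u_m,h_l\}=\delta_{ml}$ and $\{h_0,h_1\}=0$. So the form equals $\sum du_m\wedge dh_m+\varpi\,dh_0\wedge dh_1$ for some function $\varpi$. For a variable point $Q=(\lambda,\mu)$ of the variable curve $\Gamma$, put $\pi(Q)=-\mu/\Phi(\lambda)$. Then
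\begin{equation}\label{two}
\sum_{m=0}^1dA_m(Q)\wedge dh_m=\sum_{m=0}^1\frac{\lambda^m}\mu\,d\lambda\wedge dh_m=2\,d\lambda\wedge d\pi(Q).
\end{equation}
To see the first equality, write $2A(Q)$ as an integral from $\iota Q$ to $Q$ along a path that avoids the branch points, and differentiate under the integral sign. The term with $dh_0\wedge dh_1$ drops out because $\partial(s^m/\mu)/\partial h_l=\Phi s^{m+l}/(2\mu^3)$ is symmetric in $m,l$. The second equality follows from $\pi^2=-F/\Phi$.

By the same symmetry, periods and half-periods contribute nothing to the left hand side of \eqref{two}. Neither do the $\beta_i$, because the $b_i$ are constant. Thus \eqref{four} and \eqref{double} give
$$
\sum_m du_m\wedge dh_m=2\sum_l ds_l\wedge d\pi(Q_l)=\sum_l d\lambda_l\wedge d\pi_l .
$$
The surfaces $s_1,s_2={\rm const}$ are Lagrangian by Proposition \ref{cx}, and $h_0,h_1$ are coordinates on them at generic points. Hence $\varpi=0$. $\square$

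\paragraph{The real case.} Let $b_i$, $g$, $h_k$ be real, and suppose that $\M$ has real points. They form a compact set, because $h_3$ bounds $p$ and then $h_1$ bounds $z$. So they form a union of tori. Call a real root $e$ of $R$ \emph{admissible} if it is one of the $b_i$ or if $F'(e)<0$.

\begin{theorem}\label{real}
The polynomial $R$ has $2r$ real roots, where $r\in\{1,2,3\}$, and exactly $r+1$ of them are admissible.
\begin{enumerate}
\item[1)] Let $r\ge2$ and let $e_1<e_2<e_3$ be admissible. Then $\lambda_l,\mu_l$ extend to real analytic functions on all the real tori of $\M$, and $e_1\le\lambda_1\le e_2\le\lambda_2\le e_3$. On each torus, $\lambda_1$ and $\lambda_2$ stay in two disjoint intervals on which $R\ge0$.
\item[2)] Let $r=1$. Then there is no $c\in\mathbb C^2$ such that the solution of $A(S_1)+A(S_2)\equiv c+t$ has real $\lambda_1,\lambda_2$ for a dense set of $t\in\mathbb R^2$. In particular, no choice of the $e_j$ makes $\lambda_1,\lambda_2$ real on a whole torus.
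\end{enumerate}
\end{theorem}

\noindent{\it Proof.} Let $F$ have $d$ finite poles, $N_+$ real zeros with $F'>0$, and $N_-$ real zeros with $F'<0$. The function $F$ is negative near $-\infty$, positive near $+\infty$, and changes sign from minus to plus at each pole. Thus $N_++d-N_-=1$. The remaining $3-d$ numbers $b_i$ are roots of $R$, and by \eqref{R} they are not zeros of $F$. So $R$ has $2N_++2$ real roots, of which $N_-+3-d=N_++2$ are admissible.

1) At real points the vectors $\mathbf y_j$ and $x$ are real. Hence the roots of \eqref{lam} are real and interlace the $e_j$. By \eqref{quad},
\begin{equation}\label{mu}
2\mu_1=(\lambda_1-\lambda_2)\,\partial_1\lambda_1,\qquad 2\mu_2=(\lambda_2-\lambda_1)\,\partial_1\lambda_2 ,
\end{equation}
so the $\mu_l$ are real. The set $\{R\ge0\}$ consists of disjoint compact intervals, each lying on one side of $e_2$. Let $O$ and $O'$ be the unions of the real ovals of $\Gamma$ over the left and the right intervals. A proper algebraic subset of $\M$ is nowhere dense in the real tori. So on a dense subset of them $\lambda_1<e_2<\lambda_2$, $S_1\in O$ and $S_2\in O'$. By continuity, the right hand side of \eqref{double} lies in the compact set $A(O)+A(O')$ at every real point. This set does not contain $0$, and away from $0$ the Abel map of divisors of degree 2 has an analytic inverse. This gives the extension.

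2) For divisors of degree 2 the Abel map does not depend on which Weierstrass point is the base point. So we may take the base point on the unique real oval $O$. Suppose that $c$ exists. As in \eqref{mu}, the $\mu_l$ are real for generic $t$, so $S_1,S_2\in O$. Then $c\in\mathbb R^2+\Lambda$, and by compactness $A(O)+A(O)$ contains the whole image of $\mathbb R^2$ in $\Jac(\Gamma)$. Take a point $Q$ with a non-real coordinate $s$. Then $A(Q)+A(\bar Q)$ lies in this image. But $Q+\bar Q$ is not canonical, so it is the only effective divisor in its class. This is a contradiction. $\square$

\paragraph{Remark 1.} Fix real $z,p$ for which \eqref{R} holds at $g=0$. Let $g\to0$, and let $e_j$ be the root of $R$ near $b_j$. If $g_j\ne0$, then $g_j^2/(e_j-b_j)$ stays close to a nonzero constant, and $-F'(e_j)=g_j^2/(e_j-b_j)^2+O(1)\to+\infty$. So the $e_j$ are admissible, and the $\mathbf y_j$ tend to the coordinate vectors up to sign. Thus our variables are a real continuous deformation of K\"otter's. By \eqref{double}, a generic pair $\lambda_1,\lambda_2$ corresponds to $4\cdot16=64$ points of $\M$, the number found in \cite{FB} for $g=0$.

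\section{Explicit theta-function solution of the Rubanovsky systems}
Choose a canonical basis of cycles $\mathfrak a_1,\mathfrak a_2,\mathfrak b_1,\mathfrak b_2$ on $\Gamma$. Let $C$ be the matrix that takes $(ds/\mu,\,s\,ds/\mu)$ to the $\mathfrak a$-normalized differentials, and let $\Delta$ be the odd characteristic of the vector of Riemann constants for the base point $(e_*,0)$. We put
$$
\vt(u)=\theta[\Delta](Cu),\qquad \vt'=\partial\vt/\partial u_1,
$$
and use the following standard facts (see \cite{BE,Mum}).
\begin{enumerate}
\item[a)] The function $\vt$ is odd. A shift by a period multiplies it by the exponential of an affine function, and this factor is $\pm1$ for an $\mathfrak a$-period.
\item[b)] The zero divisor of $\vt$ in $\Jac(\Gamma)$ is the smooth curve $A(\Gamma)$, with multiplicity one. No nonzero translation preserves it.
\item[c)] If $Q''\ne\iota Q'$, then $\vt(A(Q)-A(Q')-A(Q''))$, as a function of $Q$, has the zero divisor $Q'+Q''$.
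\end{enumerate}
Let $w=A(Q)$, where $Q=(s,\mu)$ is a finite point. Differentiating $\vt(A(Q))=0$ and using b), we obtain
\begin{equation}\label{grad}
\partial_0\vt(w)=-s\,\vt'(w),\qquad\vt'(w)\ne0,\qquad\mbox{and likewise}\quad\partial_0\vt(q)\ne0 .
\end{equation}
With the shifts \eqref{delta}, define
$$
\tau(u)=\prod_{\alpha=0}^3\vt(u+\delta_\alpha),\qquad
c_\alpha=-\frac{2\,\vt'(\beta_1)\,\vt'(\beta_2)\,\vt'(\beta_3)}{\vt(2\delta_\alpha)} .
$$

\begin{theorem}\label{sol}
The constants $c_\alpha$ are finite and nonzero. For every finite point $(s,\mu)\in\Gamma$ with $w=A(s,\mu)$,
\begin{equation}\label{prod}
(s-B)(z+sp)+g=\frac{\sum_{\alpha=0}^3c_\alpha\,\vt^2(u+\delta_\alpha)\,\vt(u-\delta_\alpha+w)\,\vt(u-\delta_\alpha-w)\,\m_\alpha}{\vt'(w)^2\,\tau(u)} ,
\end{equation}
where $u=u(0)+(a_0,a_1)t$. In particular, $p=\sum\rho_\alpha\m_\alpha$ with
\begin{equation}\label{rho}
\rho_\alpha=c_\alpha\frac{\vt^2(u+\delta_\alpha)\,\vt(u-\delta_\alpha+q)\,\vt(u-\delta_\alpha-q)}{(\partial_0\vt(q))^2\,\tau(u)} .
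\end{equation}
\end{theorem}

\noindent{\it Proof.} By \eqref{dual}, $X=\sum U_\alpha\m_\alpha$, so it suffices to compute each $U_\alpha(s)$. Put $\hat u=u-\delta_0\equiv A(Q_1)+A(Q_2)$. Since $\delta_0+\delta_i=\beta_i$, the assertion for $\alpha=0$ is
\begin{equation}\label{U0}
U(s)=\frac{c_0}{\vt'(w)^2}\,\Theta,\qquad
\Theta=\frac{\vt(\hat u+2\delta_0)\,\vt(\hat u+w)\,\vt(\hat u-w)}{\vt(\hat u+\beta_1)\,\vt(\hat u+\beta_2)\,\vt(\hat u+\beta_3)} .
\end{equation}
The quotient $\Theta$ is $\Lambda$-periodic because $2\delta_0=\sum\beta_i$.

Fix a generic $Q_2$, and let $Q_2+Q'+Q''$ be the fiber of $\varphi$ through it. By Abel's theorem, $\hat u+2\delta_0\equiv A(Q_1)-A(Q')-A(Q'')$. By \eqref{interp},
$$
U(s)=(s-s_1)(s-s_2)\frac{\varphi(Q_1)-\varphi(Q_2)}{s_1-s_2}.
$$
Using c), we see that $U(s)$ and $\Theta$, as functions of $Q_1$, have the same divisor
$$
Q'+Q''+(s,\mu)+(s,-\mu)-\iota Q_2-\iota P_1-\iota P_2-\iota P_3 .
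$$
Their ratio is independent of $Q_1$ and symmetric in $Q_1,Q_2$. So it is a nonzero constant.

To find it, let $Q_1\to\iota Q_2$ and put $\epsilon=(s_1-s_2)/\mu(Q_1)$. Then $\hat u=\epsilon\,(1,s_2)+O(\epsilon^2)$, and \eqref{grad} gives
\begin{equation}\label{asym}
\vt(\hat u\pm w)\sim\epsilon(s_2-s)\vt'(w),\qquad\vt(\hat u+\beta_i)\sim\epsilon(s_2-b_i)\vt'(\beta_i).
\end{equation}
On the other hand, $U(s)\sim-2(s-s_2)^2/(\epsilon\,\Phi(s_2))$. Comparing these expansions, we get $\vt(2\delta_0)\ne0$ and \eqref{U0}.

Replacing $\n$ by $\n_i$ replaces $P_j,P_k$ by $\iota P_j,\iota P_k$, and hence $\beta_j,\beta_k,\delta_0$ by $-\beta_j,-\beta_k,\delta_i$. By \eqref{four}, $\hat u$ is replaced by $u-\delta_i$. Since $\delta_i+\delta_j=-\beta_k$, $\delta_i+\delta_k=-\beta_j$ and $\vt'$ is even, \eqref{U0} turns into the term $\alpha=i$ of \eqref{prod}. Finally, \eqref{rho} follows on dividing $U_\alpha(s)$ by $s^2$, letting $(s,\mu)\to\infty_+$ and using \eqref{grad}. $\square$

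\section{The divisor of poles and an additive form of the solution}
Let $\D_\alpha=\{\vt(u+\delta_\alpha)=0\}\subset\Jac(\Gamma)$ and $\D=\bigcup\D_\alpha$. For $\alpha\ne\gamma$, the difference $\delta_\alpha-\delta_\gamma$ has the form $\pm\beta_j\pm\beta_k$. So $\vt(\delta_\alpha-\delta_\gamma)\ne0$, by c) and the choice of $e_*$. Thus the four curves are distinct, and the point $-\delta_\alpha$ lies on $\D_\alpha$ only. Put
$$
Z_s(u)=(\partial_0+s\,\partial_1)\log\vt(u).
$$

\begin{theorem}\label{poles}
The map $u$ is a biholomorphism of $\M$ onto $\Jac(\Gamma)\setminus\D$. Its inverse is given by
\begin{equation}\label{add}
z+sp=\sum_{\alpha=0}^3Z_s(u+\delta_\alpha)\,\n_\alpha+\mathbf c(s),
\end{equation}
where
$$
\mathbf c(s)=(B-e_*)^{-1}g+\sum_{\alpha=0}^3\sum_{\gamma\ne\alpha}\la\n_\alpha,\n_\gamma\ra\,Z_s(\delta_\alpha-\delta_\gamma)\,\m_\alpha .
$$
In components,
$$
z_i+sp_i=n_i\,(\partial_0+s\,\partial_1)\log\frac{\vt(u+\delta_0)\,\vt(u+\delta_i)}{\vt(u+\delta_j)\,\vt(u+\delta_k)}+\mathbf c_i(s).
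$$
\end{theorem}

\noindent{\it Proof.} By Theorem \ref{sol}, the functions $z(u),p(u)$ are holomorphic outside $\D$ and have at most simple poles along it. They define a map $\Jac(\Gamma)\setminus\D\to\M$ which is generically inverse to $u$. Each $\D_\alpha$ is a pole of $U_\gamma(s)$ for $\gamma\ne\alpha$ and generic $s$. Since $u$ is locally biholomorphic and $z,p$ are holomorphic on $\M$, the image $u(\M)$ does not meet $\D$. By continuity the two maps are inverse to each other everywhere.

A generic point of $\D_0$ has the form $u\equiv-\delta_0-A(Q)$. At such a point $Q+Q_1+Q_2$ is a fiber of $\varphi$. By \eqref{interp}, the function $\la\n,z+sp\ra$ is regular there, and
\begin{equation}\label{onD}
\la\n,z+sp\ra=\varphi(Q).
\end{equation}
The polynomial $U$ is also regular there, by \eqref{U0}, and hence so are $\la B\n,z\ra$ and $\la B\n,p\ra$. Therefore the polar part of $z+sp$ is proportional to $\n$:
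$$
z+sp=\frac{\psi(s)}{\vt(u+\delta_0)}\,\n+O(1),
$$
where $\psi$ is linear in $s$ and does not vanish identically on $\D_0$. We have $(s-B)\n\times(\zeta-B)\n=(\zeta-s)\n$. Comparing the double poles in the last equation of \eqref{flow}, we get $\psi(\zeta)=\partial(\zeta)\vt(u+\delta_0)$ on $\D_0$. The same argument applies to each $\D_\alpha$.

So the difference $z+sp-\sum Z_s(u+\delta_\alpha)\n_\alpha$ has no polar divisor. It is $\Lambda$-periodic because $\sum\n_\alpha=0$. Hence it is a vector $\mathbf c(s)$ independent of $u$. To compute it, take the scalar product of \eqref{add} with $\n_\alpha$, which removes the term with index $\alpha$, and set $u=-\delta_\alpha$. By \eqref{onD} with $Q\to(e_*,0)$, the left hand side equals $\la\n_\alpha,(B-e_*)^{-1}g\ra$. Since $Z_s$ is odd, \eqref{dual} gives the stated value. $\square$

\paragraph{Remark 2.} For $g=0$ the $\beta_i$ are half-periods, so the curves $\D_\alpha$ differ by half-periods. This is the divisor of \cite{AvM,FB}, and $\tau$ corresponds to the factorized denominator of \cite{FB}. The half-arguments appearing there are explained by the factor 2 in \eqref{double}. The last section of the arXiv version of \cite{FB} anticipated that for $g\ne0$ the invariant manifolds would no longer be affine parts of genus 2 Jacobians. Theorem \ref{poles} shows that they are, for every level set satisfying \eqref{R}. At the birational level this is already implicit in \cite{Ts12}.

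\paragraph{Remark 3.} For real data with $b_1<b_2<b_3$ one has $\bar\n_0=\n_2$. Since $u$ is injective, \eqref{four} shows that $(z,p)$ is real exactly when $\overline{u-\delta_0}\equiv u-\delta_2$.

\section{The motion of the body in space}
Consider a real solution. Let $\f_1,\f_2,\f_3$ be the body components of a right-handed orthonormal frame fixed in space, with $\f_3=p/|p|$. They are the rows of the rotation matrix. Let $\mathbf r$ be the radius vector of the origin of the body frame, also written in the body frame. Then
$$
\dot\f_l=\f_l\times\omega,\qquad\dot{\mathbf r}=\mathbf r\times\omega+\mathbf v ,
$$
and $r_l=\la\mathbf r,\f_l\ra$ are the coordinates of the body in space. By \eqref{kir}, the vector $K+\mathbf r\times p$ is fixed in space. As usual, we place the origin of space so that this vector is parallel to $p$.

Take $\kappa=-{\rm i}|p|$ and $\f_\pm=\f_1\pm{\rm i}\f_2$, so that $p\times\f_\pm=\pm\kappa\f_\pm$. Put
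$$
\chi(u)=\frac{\vt(u+q)}{\vt(u-q)},\qquad k_0=1,\qquad k_i=\frac1{\chi(\beta_j)\chi(\beta_k)} .
$$
By c), the $k_i$ are finite and nonzero. Also by c), the differential $d\log\chi(A(Q))$ has only simple poles, at $\infty_\pm$, with residues $\mp1$. We define two polynomials by
\begin{gather*}
\Omega(s)=\kappa s^2+\Omega_1s+\Omega_0,\qquad \frac{\Omega(s)\,ds}\mu=d\log\chi(A(Q)),\\
\Pi(s)=2h_3s^3+(h_2-\sigma h_3)s^2+\Pi_1s+\Pi_0,\qquad\oint_{\mathfrak a_l}\frac{\Pi(s)\,ds}\mu=0,\quad l=1,2 .
\end{gather*}
Let $\Omega_H,\Pi_H$ be the numbers obtained from them by replacing each power $s^k$ by the coefficient $a_k$ of \eqref{H}.

\begin{theorem}\label{space}
Along the solution $u=u(0)+(a_0,a_1)t$, the rotation matrix is given by $\f_3=p/|p|$ and
\begin{equation}\label{rot}
\f_\pm=\frac{\exp\bigl(\mp(\Omega_Ht+\nu)\bigr)}{\kappa\,(\partial_0\vt(q))^2\,\tau(u)}
\sum_{\alpha=0}^3c_\alpha k_\alpha^{\pm1}\,\vt^2(u+\delta_\alpha)\,\vt^2(u-\delta_\alpha\pm q)\,\m_\alpha .
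\end{equation}
The trajectory in space is given by
\begin{equation}\label{traj}
r_1\pm{\rm i}r_2=\mp\frac{\la K,\f_\pm\ra}\kappa,\qquad
|p|\,r_3=\Pi_H\,t-\frac{\partial\log\tau}{\partial u_1}(u)+\nu' .
\end{equation}
Here $K=2z+(\sigma-B)p$ is taken from \eqref{add}, and the constants $\nu,\nu'$ are fixed by the initial position.
\end{theorem}

\noindent{\it Proof.} The differential identities to be proved are linear in $H$, so we may take $H=F(\zeta)$. By continuity it suffices to check them at generic points of $\M$. From \eqref{cross} we obtain, for $x=p$ and for $x=\f_\pm$,
$$
\frac d{dt}\la\n,x\ra=\la\n,x\ra\la B\n,X(\zeta)\ra-\la B\n,x\ra\,U(\zeta).
$$
We also obtain $\pm\kappa\la\n,\f_\pm\ra=\la\n\times p,\f_\pm\ra=\rho\la B\n,\f_\pm\ra-\la B\n,p\ra\la\n,\f_\pm\ra$. Together these give
$$
\frac d{dt}\log\frac{\la\n,\f_\pm\ra}\rho=\mp\kappa(\zeta-s_1)(\zeta-s_2).
$$
For $\hat u=A(Q_1)+A(Q_2)$, the ratio $\chi(\hat u)/\chi(A(Q_1))$ is single-valued in $Q_1$ and has no zeros or poles. So it does not depend on $Q_1$, and $d\log\chi(\hat u)=\sum_l\Omega(s_l)\,ds_l/V(s_l)$. By \eqref{ds} and Lagrange interpolation,
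$$
\partial(\zeta)\log\chi(\hat u)=\Omega(\zeta)-\kappa(\zeta-s_1)(\zeta-s_2).
$$
The same holds for each $\n_\alpha$. Hence the quantities
$$
J_\alpha^\pm=\frac{\la\n_\alpha,\f_\pm\ra}{\rho_\alpha\,\chi(u-\delta_\alpha)^{\pm1}}
$$
satisfy $\dot J_\alpha^\pm=\mp\Omega(\zeta)J_\alpha^\pm$. Expanding $\la\n_\alpha,\n_\alpha\ra=0$ in the frame $\f_l$ gives $J_\alpha^+J_\alpha^-=\kappa^{-2}$.

The ratio $J_1^+/J_0^+$ depends on $\f_+$ only through its direction, which is the eigenline of $x\mapsto p\times x$ with eigenvalue $\kappa$. So it is a meromorphic function of $u$. It is preserved by both flows, and therefore constant. To find it, let $u$ tend to a generic point of $\D_2$. By \eqref{add}, the direction of $p$ tends to that of $\n_2$. The vector $\f_+$ is isotropic and orthogonal to $p$, and the only isotropic line in $\n_2^\perp$ is $\mathbb C\n_2$. So the direction of $\f_+$ has the same limit, and
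$$
\frac{\la\n_1,\f_+\ra\,\la\n_0,p\ra}{\la\n_0,\f_+\ra\,\la\n_1,p\ra}\to1 .
$$
Thus $J_1^+/J_0^+=\chi(u-\delta_0)/\chi(u-\delta_1)$ on $\D_2$. At $u=-\delta_2$ this equals $\chi(-\beta_2)/\chi(\beta_3)=k_1$. Cyclic permutation gives $k_2$ and $k_3$. We have shown that
$$
J_\alpha^\pm=\kappa^{-1}k_\alpha^{\pm1}\exp\bigl(\mp(\Omega_Ht+\nu)\bigr),
$$
and \eqref{rot} follows from \eqref{dual} and \eqref{rho}.

The first formula in \eqref{traj} is the classical relation $\la K+\mathbf r\times p,\f_\pm\ra=0$. Since $\frac d{dt}\la\mathbf r,p\ra=\la\mathbf v,p\ra$, the second formula follows from the identity
\begin{equation}\label{drift}
\la\mathbf v(\zeta),p\ra+\partial(\zeta)\,\partial_1\log\tau=\Pi(\zeta),
\end{equation}
which is proved in the Appendix. $\square$

\paragraph{Remark 4.} The homology classes fixed by complex conjugation form a primitive isotropic sublattice of rank 2, so we may take $\mathfrak a_1,\mathfrak a_2$ to be a basis of it. The $\mathfrak a$-periods then span $\mathbb R^2$, and $\partial_1\log\tau$ is bounded and quasi-periodic along real motions. With this choice, the mean velocity of the body in space is $\Pi_H/|p|$, directed along the impulsive force.

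\section{Concluding remarks}
We have carried K\"otter's separation of variables and his theta-function solution over to all Rubanovsky systems with a nonsingular spectral curve, and have integrated the motion on $E(3)$. For $g=0$, Theorem \ref{space} gives a proved solution of the problem for which K\"otter announced formulas. We have not compared the two sets of formulas term by term.

Some questions remain. We recover $z,p$ from $\lambda_1,\lambda_2$ through \eqref{double} and \eqref{add}, and it would be interesting to have a compact expression in radicals, as K\"otter had for $g=0$. When $R$ has only two real roots, Theorems \ref{sep} and \ref{sol}--\ref{space} still apply, but Theorem \ref{real} excludes quadratures on $\Gamma$ in real variables. It does not exclude a real separation on another curve with an isogenous Jacobian. Finally, level sets with a singular $\Gamma$ are not treated here.

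\section*{Appendix. {\it Proof of identity} \eqref{drift}}
By \eqref{flow}, both sides of \eqref{drift} are cubics in $\zeta$ with the leading terms $2h_3\zeta^3+(h_2-\sigma h_3)\zeta^2$. So it suffices to check the identity at $\zeta=s_1$ and $\zeta=s_2$, and by symmetry at $\zeta=s_1$ only. Fix a generic $Q_2$ and let $Q_1=(s_1,\mu)$ run over $\Gamma$. By \eqref{ds}, the field $\partial(s_1)$ is tangent to this curve and acts on it as $\mu\,d/ds_1$.

Let $\adj B={\rm diag}(b_2b_3,b_3b_1,b_1b_2)$ and
$$
\mathbf d=\bigl(\adj B+(2s_1-\sigma)B\bigr)\n .
$$
The matrix $\adj B$ differs from $B^2-\sigma B$ by a scalar, and $B\n\times B^2\n=(\adj B)(\n\times B\n)=(\adj B)\n$. With \eqref{cross}, this gives
$$
\n\times(\adj B)\n=-B\n,\qquad B\n\times(\adj B)\n=(B-\sigma)B\n .
$$
By \eqref{root}, $X(s_1)=a\n+a'B\n$ and $\mu=a+a's_1$. Hence
$$
X(s_1)\times\mathbf d+2\mu B\n=(2s_1-\sigma+B)X(s_1)=\mathbf v(s_1).
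$$
Since $\partial(s_1)p=p\times X(s_1)$ and $\partial(s_1)\mathbf d=2\mu B\n$, this means that $\partial(s_1)\la\mathbf d,p\ra=\la\mathbf v(s_1),p\ra$. So we have to prove that
\begin{equation}\label{Xi}
d\,\Xi=\frac{\Pi(s_1)\,ds_1}\mu,\qquad\mbox{where}\quad\Xi=\la\mathbf d,p\ra+\partial_1\log\tau .
\end{equation}
By property a) of $\vt$, the differential $d\,\Xi$ is single-valued on $\Gamma$ and has zero $\mathfrak a$-periods.

We now locate its poles. Using $b_jb_k+(2b_i-\sigma)b_i=\Phi'(b_i)$, we find
$$
\la\mathbf d,\n_0\ra=-1,\qquad\la\mathbf d,\n_i\ra=-1+4n_i^2b_i(s_1-b_i).
$$
Therefore \eqref{add} gives
$$
\Xi=4\sum_{i=1}^3n_i^2b_i(s_1-b_i)\,\frac{\vt'(\hat u+\beta_i)}{\vt(\hat u+\beta_i)}+(\mbox{an affine function of }s_1).
$$
The $i$-th theta quotient has at most simple poles, at $\iota P_i$ and at $\iota Q_2$. The first pole is cancelled by the factor $s_1-b_i$. At $\iota Q_2$, by \eqref{asym}, the polar part of the sum is $4\epsilon^{-1}\sum n_i^2b_i=0$. So $\Xi$ can have poles only at $\infty_\pm$.

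For generic $Q_2$, the points $Q_1=\infty_\pm$ do not correspond to points of $\D$. Hence $\Xi=2s_1\la B\n,p\ra+O(1)$ near them. The coefficient of $s$ in $U$, together with \eqref{interp}, gives
$$
\la B\n,p\ra=\la\n,z+(s_1+s_2)p\ra=\frac{s_1\varphi(Q_1)-s_2\varphi(Q_2)}{s_1-s_2}\to\varphi(\infty_\pm)=\mp\kappa .
$$
Thus $\Xi=\mp2\kappa s_1+O(1)$ at $\infty_\pm$. On the other hand, $R=-h_3s^6-(h_2-\sigma h_3)s^5-\cdots$, so $\Pi(s)/\mu=\mp2\kappa+O(s^{-2})$ at $\infty_\pm$. The difference of the two sides of \eqref{Xi} is therefore a holomorphic differential with zero $\mathfrak a$-periods, and it vanishes. $\square$

\begin{thebibliography}{99}

\bibitem{AvM} Adler M., van Moerbeke P. The complex geometry of the Kowalewski--Painlev\'e analysis. {\it Invent. Math.} {\bf 97} (1989), 3--51

\bibitem{Bas} Basak Gancheva I. {\it Explicit integration of some integrable systems of classical mechanics.} Ph.D. thesis, Universitat Polit\`ecnica de Catalunya, 2011

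\bibitem{BE} Belokolos E.D., Bobenko A.I., Enol'skii V.Z., Its A.R., Matveev V.B. {\it Algebro-Geometric Approach to Nonlinear Integrable Equations.} Springer, 1994

\bibitem{BF} Bolsinov A.V., Fedorov Yu.N. Steklov--Lyapunov type systems. Preprint, as cited in \cite{FB}

\bibitem{BV} Bueken P., Vanhaecke P. The moduli problem for integrable systems: the example of a geodesic flow on SO(4). {\it J. London Math. Soc.} (2) {\bf 62} (2000), 357--369

\bibitem{Fed} Fedorov Yu. Integrable systems, Poisson pencils, and hyperelliptic Lax pairs. {\it Regul. Chaotic Dyn.} {\bf 5} (2000), 171--180

\bibitem{FB} Fedorov Yu., Basak I. Separation of variables and explicit theta-function solution of the classical Steklov--Lyapunov systems: a geometric and algebraic geometric background. {\it Regul. Chaotic Dyn.} {\bf 16} (2011), 374--395; arXiv:0912.1788

\bibitem{Kot} K\"otter F. Die von Steklow und Liapunow entdeckten integrabelen F\"alle der Bewegung eines starren K\"orpers in einer Fl\"ussigkeit. {\it Sitzungsber. K\"onig. Preuss. Akad. Wiss. Berlin} {\bf 6} (1900), 79--87

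\bibitem{Mum} Mumford D. {\it Tata Lectures on Theta II.} Progress in Math. {\bf 43}, Birkh\"auser, 1984

\bibitem{Rub} Rubanovsky V. Integrable cases in the problem of a heavy solid moving in a fluid. {\it Dokl. Akad. Nauk SSSR} {\bf 180} (1968), 556--559

\bibitem{Ts04} Tsiganov A.V. On the Steklov--Lyapunov case of the rigid body motion. {\it Regul. Chaotic Dyn.} {\bf 9} (2004), 77--89; arXiv:nlin/0406017

\bibitem{Ts12} Tsiganov A.V. New variables of separation for the Steklov--Lyapunov system. {\it SIGMA} {\bf 8} (2012), 012, 14 pp.; arXiv:1101.4345

\end{thebibliography}
\end{document}
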